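\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Classification of Anomaly Cancellation Formulas]{Modular Invariance and the Classification of Anomaly Cancellation Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the modular invariance method. In dimension $4n$, consider an identity between a twisted $\hA$-form and a twisted $\hL$-form whose twisting tensor bundles have total degree at most $n$. It is the sum of a relation among Fourier coefficients of the elliptic genus and an identity in which both sides vanish. We list the latter in all degrees, and show that the bound $n$ is sharp. In particular, the formulas of Alvarez-Gaum\'e--Witten, Liu and Chen--Han have the least possible total degree, and each is the only formula of its type. We also show that the Witten genus gives the only gravitational Green--Schwarz factorization of least degree.
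\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the complexified tangent bundle of a Riemannian manifold of dimension 12. The three forms that measure the gravitational anomalies of chiral fields in ten dimensions are linearly dependent:
\begin{equation}\label{AGW}
\{\hL\}^{(12)}=\{8\hA\,\ch(T)-32\hA\}^{(12)}.
\end{equation}
This is the miraculous cancellation formula of Alvarez-Gaum\'e and Witten \cite{AW}. They also observed that the same three forms satisfy no relation in higher dimensions.

Liu \cite{Liu} saw that a relation does survive if higher tensors are admitted, and that it is caused by the modularity of the elliptic genus. In dimension $8k+4$ his formula reads
\begin{equation}\label{LiuF}
\{\hL\}^{(8k+4)}=8\sum_{j=0}^{k}2^{6k-6j}\{\hA\,\ch(\beta_j)\}^{(8k+4)},
\end{equation}
where $\beta_j$ is a virtual bundle built from tensors of degree at most $j$. It implies Ochanine's theorem \cite{O1} that 16 divides the signature of a closed spin manifold of that dimension. Han and Zhang \cite{HZ} added a line bundle. Chen and Han \cite{CH} twisted the left side by $T$ and by $T\otimes T$, obtaining for example
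\begin{equation}\label{CHF}
\{\hL\,\ch(T)-16\hL\}^{(8k+4)}=2^{14}\sum_{j=0}^{k-1}(k-j)2^{6(k-j-1)}\{\hA\,\ch(\beta_j)\}^{(8k+4)},
\end{equation}
and deduced sharp divisibilities for twisted signatures. The Green--Schwarz factorization \cite{GS} has a similar explanation \cite{SW,HLZ}.

The question behind \cite{CH} is which further formulas of this kind exist. Many more have been derived since; see \cite{HLZ} and, for recent work, \cite{LW,WW}. These papers start from a modular form and extract identities from it. They leave open whether modular invariance is the only source of such identities, and whether (\ref{LiuF}) and (\ref{CHF}) could hold with tensors of lower degree. We know of no earlier converse that applies to tensors of arbitrary degree.

We prove such a converse. Consider the identities
\[
\{\hA\,\ch(V)\}^{(4n)}=\{\hL\,\ch(W)\}^{(4n)},
\]
where $V$ and $W$ are arbitrary virtual tensor bundles of degrees at most $r$ and $r'$. In physical terms, the degrees bound the spins of the fields. The results are as follows.

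\begin{itemize}
\item The identities in which both sides vanish have an explicit basis indexed by partitions, for all $n$, $r$ and $r'$. There are none if $r,r'\le n/2$.
\item If $r+r'\le n$, every identity is the sum of one of these and one coming from the elliptic genus. This fails for $r+r'=n+1$ when $r,r'\ge2$, and we count the new identities.
\item Consequently there is no nonzero identity if $r+r'<\lfloor n/2\rfloor$. If $r+r'=\lfloor n/2\rfloor$, there is exactly one up to a scalar.
\end{itemize}

For instance, tensors of degree at most 10 provide 278 twisted forms in dimension 80. They satisfy exactly 11 independent relations, and all of them are modular.

The closest earlier result on the first item is due to Anderson, Brown and Peterson \cite{ABP}. Their splitting gives a basis of the Pontryagin numbers consisting of twisted $\hA$-genera, but that basis is not adapted to the degree.

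Our proof uses two systems of polynomial generators of the rational cobordism ring, one adapted to twisted $\hA$-genera and one to twisted signatures. The first extends Ochanine's differential equation for the elliptic genus \cite{O2}. The second is formally a sequence of free cumulants \cite{V}. To first order along the elliptic genus, the two systems are related by Gegenbauer polynomials. The main theorem then follows from the positivity of the Gegenbauer weight.

We treat bundles built from $T$ only. Formulas with an auxiliary bundle, such as those of \cite{HZ}, are not classified here.

Section 2 states the classification. Section 3 applies it to twisted signatures of spin manifolds, and Section 4 states the result on Green--Schwarz factorization. The theorems of Sections 2 and 4 are proved in Section 5.

\section{Classification of Anomaly Cancellation Formulas}

We fix the notation first and then list the results.

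Let $M$ be an oriented Riemannian manifold of dimension $4n$, $n\ge1$, and put $m=\lfloor n/2\rfloor$. Let $\pm x_1,\dots,\pm x_{2n}$ be the formal Chern roots of $T$ with the Levi-Civita connection. Then
\[
\hA=\prod_i\frac{x_i/2}{\sinh(x_i/2)},\qquad \hL=\prod_i\frac{x_i}{\tanh(x_i/2)}.
\]
Put $y_i=e^{x_i}+e^{-x_i}-2$. Let $\pi_j$ be the virtual bundle whose Chern character is the $j$-th elementary symmetric function of the $y_i$. For $j\le 2n$ it equals $\Lambda^jT$ plus a combination of lower exterior powers.

Let $R=\QQ[\pi_1,\pi_2,\dots]$ be the polynomial ring with $\deg\pi_j=j$, and let $R_r$ consist of its elements of degree at most $r$. For $r\le2n$, the space $R_r$ is spanned by the bundles $\Lambda^{j_1}T\otimes\cdots\otimes\Lambda^{j_l}T$ with $j_1+\cdots+j_l\le r$. It contains every natural summand of $T^{\otimes j}$ with $j\le r$. For $V,W\in R$ we write
\[
\hA_n(V)=\{\hA\,\ch(V)\}^{(4n)},\qquad \hL_n(W)=\{\hL\,\ch(W)\}^{(4n)}.
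\]
These are polynomials in the Pontryagin forms.

\begin{definition}
A \emph{cancellation formula of type $(r,r')$} in dimension $4n$ is a pair $(V,W)\in R_r\times R_{r'}$ such that $\hA_n(V)=\hL_n(W)$ on every $M$. It is \emph{pure} if both sides vanish.
\end{definition}

By Thom's theorem \cite{T}, it is equivalent to require equality of the two polynomials, or of their integrals over all closed oriented $4n$-manifolds.

\subsection{Pure formulas}

Let $f(x)=x+\cdots$ be an odd power series over a commutative $\QQ$-algebra. Let $v(x)=x^2+\cdots$ be the even series with $v'/v=2/f$. Define $e_j(f)$ and $\kappa_j(f)$ by
\begin{equation}\label{ek}
(f')^2=1+\sum_{j\ge1}e_j(f)\,f^{2j},\qquad
\frac1{f^2}=\frac1v+\sum_{j\ge1}\kappa_j(f)\,v^{j-1}.
\end{equation}
Let $u(y)=1+\sum_{k\ge1}a_ky^k$, where the $a_k$ are indeterminates, and put
\begin{equation}\label{fAL}
f_A=\frac{2\sinh(x/2)}{u(4\sinh^2(x/2))},\qquad
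f_L=\frac{\tanh x}{u(4\sinh^2x)}.
\end{equation}
One has $e_1(f_A)=\frac14-6a_1$ and $\kappa_1(f_L)=1+12a_1$. Set
\[
\eta_k=\frac{e_{k+1}(f_A)}{e_1(f_A)^{k+1}},\qquad
\eta_k'=\frac{\kappa_{k+1}(f_L)}{\kappa_1(f_L)^{k+1}}\qquad(k\ge1).
\]

For a partition $K=(k_1,\dots,k_l)$, possibly empty, write $|K|=\sum k_i$, $\ell(K)=l$ and $\eta_K=\prod\eta_{k_i}$. Define $\eta'_K$ and $a_K$ in the same way. Let $T_K\in R_{|K|}$ correspond to the monomial symmetric function of type $K$ in the $y_i$. Then $\prod_iu(y_i)=\sum_K\ch(T_K)a_K$.

By Lemma \ref{weights} below, both $(\eta_k)$ and $(\eta'_k)$ are coordinate systems on $\QQ[[a_1,a_2,\dots]]$. So there are unique $b_K,b_K'\in R$, depending on $n$, with
\begin{equation}\label{bK}
\sum_KT_K\,a_K=\left(\tfrac14-6a_1\right)^n\sum_Kb_K\,\eta_K=(1+12a_1)^n\sum_Kb'_K\,\eta'_K.
\end{equation}
For example, $b_{(1)}=-4^{n-2}(T+20n)$ and $b'_{(1)}=(T-16n)/8$.

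\begin{theorem}\label{pure}
For every $r$, the $b_K$ with $|K|\le r$ form a basis of $R_r$. One has
\[
\hA_n(b_K)=0\qquad\text{if }\ |K|+\ell(K)>n.
\]
The forms $\hA_n(b_K)$ with $|K|+\ell(K)\le n$ are a basis of the Pontryagin polynomials of degree $4n$. The same statements hold for the $b'_K$ and $\hL_n$.
\end{theorem}

This lists all pure formulas of every type. Since $\ell(K)\le|K|$, with equality for $K=(1,\dots,1)$, we get the following.

\begin{corollary}\label{nopure}
The maps $\hA_n$ and $\hL_n$ are injective on $R_m$. Neither is injective on $R_{m+1}$.
\end{corollary}

\subsection{Modular formulas}

Put $\widetilde T=T-4n$, and let
\begin{align*}
\Theta_1&=\bigotimes_{i\ge1}S_{q^i}(\widetilde T)\otimes\bigotimes_{i\ge1}\Lambda_{q^i}(\widetilde T)=\sum_{j\ge0}A_jq^j,\\
\Theta_2&=\bigotimes_{i\ge1}S_{q^i}(\widetilde T)\otimes\bigotimes_{i\ge1}\Lambda_{-q^{i-1/2}}(\widetilde T)=\sum_{j\ge0}B_jq^{j/2}
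\end{align*}
be Witten's bundles \cite{W}. Both $A_j$ and $B_j$ have degree exactly $j$. We use the standard level two modular forms \cite{La,Liu}
\begin{gather*}
\delta_1=\tfrac14+6q+\cdots,\qquad \ve_1=\tfrac1{16}-q+\cdots,\\
\delta_2=-\tfrac18-3q^{1/2}+\cdots,\qquad \ve_2=q^{1/2}+\cdots,
\end{gather*}
in which the omitted coefficients are integers.

The elliptic genus $\varphi$ is the genus with characteristic series $x/f$, where $(f')^2=1-2\delta f^2+\ve f^4$. It maps the rational oriented cobordism ring onto $\QQ[\delta,\ve]$. Hence there are linearly independent Pontryagin polynomials $h_0,\dots,h_m$ of degree $4n$ with
\[
\varphi(M)=\sum_i\langle h_i,[M]\rangle\,\delta^{n-2i}\ve^i
\]
for closed $M$. Put $P(t)=\sum_ih_it^i$ and $t_j=\ve_j/\delta_j^2$. The modular invariance of the elliptic genus \cite{HBJ,La,Liu} says that
\begin{equation}\label{mod}
\hA_n(\Theta_2)=\delta_2^{\,n}P(t_2),\qquad \hL_n(\Theta_1)=(4\delta_1)^nP(t_1).
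\end{equation}
Here $t_2=64q^{1/2}+\cdots$ and $t_1=1-64q+\cdots$ are local parameters at $t=0$ and $t=1$.

\begin{definition}
A cancellation formula $(V,W)$ is \emph{modular} if $V$ is a linear combination of the $B_j$ and $W$ is a linear combination of the $A_j$.
\end{definition}

These formulas are easy to list. For a polynomial $g$ of degree at most $r+r'-m$, put
\[
\omega=\frac{g(t)\,dt}{t^{r+1}(t-1)^{r'+1}}
\]
and
\begin{equation}\label{Vg}
V_g=\Res_{q^{1/2}=0}\ \delta_2^{-n}\,\Theta_2\ t_2^*\omega,\qquad
W_g=-\Res_{q=0}\ (4\delta_1)^{-n}\,\Theta_1\ t_1^*\omega.
\end{equation}
The form $P\omega$ has no pole at infinity. By (\ref{mod}) and the residue theorem, $(V_g,W_g)$ is a formula of type $(r,r')$.

Conversely, any combinations of $B_0,\dots,B_r$ and of $A_0,\dots,A_{r'}$ arise as in (\ref{Vg}) from a unique $g$ of degree at most $r+r'+1$. They form a cancellation formula only if $t^i\omega$ has no residue at infinity for $0\le i\le m$. This means $\deg g\le r+r'-m$. So the modular formulas of type $(r,r')$ are exactly the $(V_g,W_g)$. They form a space of dimension $\max(0,r+r'+1-m)$.

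\subsection{The classification}

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $r+r'\le n$, or that $\min(r,r')\le1$. Then every cancellation formula of type $(r,r')$ in dimension $4n$ is the sum of a pure formula and a modular formula, both of type $(r,r')$.
\end{theorem}

The range cannot be enlarged.

\begin{theorem}\label{sharp}
Suppose that $r+r'=n+1$ and $r,r'\ge2$. Then the sums of pure and modular formulas have codimension $\min(r,r')-1$ among all cancellation formulas of type $(r,r')$.
\end{theorem}

Theorem \ref{main} and Corollary \ref{nopure} give the next two statements.

\begin{corollary}\label{allmod}
If $r,r'\le m$, every cancellation formula of type $(r,r')$ is modular. These formulas form a space of dimension $\max(0,r+r'+1-m)$.
\end{corollary}

\begin{corollary}
If $r+r'<m$, there is no nonzero cancellation formula of type $(r,r')$. If $r+r'=m$, there is exactly one up to a scalar, namely (\ref{Vg}) with $g=1$.
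\end{corollary}

In the second case, $r'=0$ gives Liu's formulas. The value $r'=1$ gives Theorems 2.1 and 2.3 of \cite{CH}, and $r'=2$ gives Theorems 2.2 and 2.4 there. The observation of \cite{AW} on higher dimensions is the case $(r,r')=(1,0)$, $n\ge4$.

\begin{corollary}
In dimension 16, the eight forms obtained by twisting $\hA$ and $\hL$ with $1$, $T$, $T\otimes T$ and $\Lambda^2T$ satisfy exactly three independent relations. One can take these to be the formulas of types $(2,0)$, $(1,1)$ and $(0,2)$. The one of type $(1,1)$ is
\[
\hL_4(T)=-2048\,\hA_4(T-48).
\]
\end{corollary}

\section{Spin Manifolds and Twisted Signatures}

Let $M$ be closed. Write $\hA(M,V)$ and $\Sig(M,W)$ for the integrals of $\hA_n(V)$ and $\hL_n(W)$. If $M$ is spin and $V,W$ are virtual bundles with integer coefficients, these are the indices of the twisted Dirac and signature operators.

\subsection{Independence of twisted indices}

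\begin{theorem}
Let $r,r'\le m$, and let $\mathsf a:R_r\to\QQ$ and $\mathsf s:R_{r'}\to\QQ$ be linear maps. The following are equivalent.
\begin{enumerate}
\item There are a closed spin manifold $M^{4n}$ and an integer $N>0$ such that $\hA(M,\cdot)=N\mathsf a$ on $R_r$ and $\Sig(M,\cdot)=N\mathsf s$ on $R_{r'}$.
\item $\mathsf a(V_g)=\mathsf s(W_g)$ for all the pairs (\ref{Vg}).
\end{enumerate}
\end{theorem}

\begin{proof}
By linear algebra, $(\mathsf a,\mathsf s)$ comes from a rational oriented cobordism class if and only if $\mathsf a(V)=\mathsf s(W)$ for every formula $(V,W)$ of type $(r,r')$. By Corollary \ref{allmod} this is condition (2). Spin and oriented cobordism agree rationally.
\end{proof}

\subsection{The twisted signatures reached by cancellation formulas}

The divisibilities of \cite{CH} are proved by writing a twisted signature as a Dirac index with a twist of low degree. For $W\in R$, let $r_n(W)$ be the least $r$ such that $\hL_n(W)=\hA_n(V)$ for some $V\in R_r$. By Theorem \ref{pure}, $r_n(W)\le n-1$. The next theorem exhibits a gap, and characterizes the span of the $A_j$ without reference to modular forms.

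\begin{theorem}\label{gap}
Let $W\in R_j$ with $j\le m$. If $W$ is a linear combination of $A_0,\dots,A_j$, then $r_n(W)\le m$. Otherwise $r_n(W)>n-j$. In particular,
\[
r_n(\Lambda^2T)=r_n(S^2T)=n-1\qquad\text{for }n\ge4.
\]
\end{theorem}

\begin{proof}
By (\ref{mod}), each $\hL_n(A_i)$ is a combination of $h_0,\dots,h_m$, and so of $\hA_n(B_0),\dots,\hA_n(B_m)$. This gives the first claim.

If $r_n(W)\le n-j$, Theorem \ref{main} writes $W$ as a combination of $A_0,\dots,A_j$ plus some $W_0\in R_j$ with $\hL_n(W_0)=0$. Corollary \ref{nopure} gives $W_0=0$.

Finally, $A_0,A_1,A_2$ have the same span as $1,T,T\otimes T$. This span contains neither $\Lambda^2T$ nor $S^2T$.
\end{proof}

So in the range of Theorem \ref{gap}, the method reaches only the span of the $A_j$. We record its full yield there. This is a reformulation of the known integrality of the elliptic genus \cite{La,H}. Write $n=2m+\iota$ with $\iota\in\{0,1\}$, and put
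\[
H=\frac{\delta_1^2-\ve_1}{64\,\ve_1}=q\prod_{i\ge1}(1+q^i)^{24},\qquad
\Theta_1=(4\delta_1)^{\iota}(16\ve_1)^m\sum_{j\ge0}W_jH^j.
\]
Then $W_j-A_j$ is an integral combination of $A_0,\dots,A_{j-1}$. For example, $W_0=1$ and $W_1=2(T-16\iota)$.

\begin{proposition}
As $M$ runs over the closed spin $4n$-manifolds, the vector $(\Sig(M,W_j))_{0\le j\le m}$ runs over $\prod_{j=0}^m2^{12j+4\iota}\ZZ$.
\end{proposition}

\begin{proof}
The numbers $\hA(M,B_j)$ lie in $2^\iota\ZZ$ by \cite{AH}. Comparing coefficients in (\ref{mod}) gives $\varphi(M)\in2^\iota\ZZ[8\delta,\ve]$. In the relevant degree this lattice has the basis
\[
(16\delta)^\iota\,(64\delta^2-64\ve)^j\,\ve^{m-j},\qquad 0\le j\le m.
\]
Each basis element is realized by a product of spin manifolds. Indeed, $-16\delta$, $64\delta^2-64\ve$ and $\ve$ are the genera of a K3 surface, of a spin 8-manifold with $\hA=1$ and signature 0, and of $\mathbf HP^2$. The substitution $(\delta,\ve)\mapsto(4\delta_1,16\ve_1)$ turns the $j$-th basis element into $2^{12j+4\iota}(4\delta_1)^\iota(16\ve_1)^mH^j$. Now apply (\ref{mod}).
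\end{proof}

\section{String Manifolds and Green--Schwarz Factorization}

The Green--Schwarz mechanism requires only that the anomaly factorize. For gravitational anomalies, we say that $V\in R$ \emph{factorizes} in dimension $4n$ if the polynomial $\hA_n(V)$ is divisible by $p_1$. In that case $\hA(M,V)=0$ for every closed string manifold $M^{4n}$.

Let $\Theta=\bigotimes_{i\ge1}S_{q^i}(\widetilde T)$. Let $E_k$ be the normalized Eisenstein series, with $E_0=1$, and let $\Delta$ be the discriminant. For $n\ge2$, let $\mu$ be the dimension of the space of modular forms of weight $2n$ over $SL_2(\ZZ)$.

The Witten genus $\hA(M,\Theta)$ is such a form when $p_1$ vanishes \cite{W,Z}. A modular form of weight 2 with a pole only at the cusp has no constant term. Hence
\[
V_{GS}=\text{the constant term of }\ \Theta\,E_{12\mu+2-2n}\,\Delta^{-\mu}
\]
factorizes. It has degree exactly $\mu$. This is the mechanism of Schellekens and Warner \cite{SW}, and the following is its converse in least degree.

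\begin{theorem}\label{GSthm}
Let $n\ge2$. No nonzero element of $R_{\mu-1}$ factorizes in dimension $4n$. The elements of $R_\mu$ that factorize are the multiples of $V_{GS}$.
\end{theorem}

For $n=3$ one finds $V_{GS}=(T-4)+496$, which contains the dimension of the gauge groups of \cite{GS}.

\section{Proofs of the Classification Theorems}

We first introduce the two systems of generators. Theorem \ref{pure} is then proved in Section 5.1, Theorems \ref{main} and \ref{sharp} in Section 5.2, and Theorem \ref{GSthm} in Section 5.3.

Put $\Omega_n=\Omega^{SO}_{4n}\otimes\QQ$ and $\Omega=\bigoplus_n\Omega_n$. We use the following standard facts \cite{T,HBJ}. The ring $\Omega$ is polynomial on the classes $[\mathbf CP^{2j}]$, and $\Omega_n$ is dual to the space of Pontryagin polynomials of degree $4n$. An odd series $f=x+\cdots$ defines the genus
\[
\varphi_f(M)=\Big\langle\prod_i\frac{x_i}{f(x_i)},[M]\Big\rangle,\qquad\text{and}\qquad
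\frac1{f'}=\sum_{j\ge0}\varphi_f(\mathbf CP^{2j})\,f^{2j}.
\]
Let $F$ be the series over $\Omega$ for which $\varphi_F$ is the identity. Then $\varphi_f$ carries $F$ to $f$.

Put $e_j=e_j(F)$ and $\kappa_j=\kappa_j(F)$. They lie in $\Omega_j$. Modulo decomposables $e_j\equiv-2[\mathbf CP^{2j}]$, so $\Omega=\QQ[e_1,e_2,\dots]$.

Let $z=F^{-2}$ and $\vartheta=v\,d/dv=\frac12F\,d/dx$. Then $\vartheta z=-F'/F^2$, and (\ref{ek}) gives
\begin{equation}\label{ode}
(\vartheta z)^2=z^2+e_1z+e_2+\sum_{j\ge0}e_{j+3}\,z^{-j-1},\qquad
z=\frac1v+\sum_{j\ge1}\kappa_jv^{j-1}.
\end{equation}
Comparing coefficients shows that $e_j\equiv-2j\kappa_j$ modulo decomposables. So also $\Omega=\QQ[\kappa_1,\kappa_2,\dots]$.

Setting $\kappa_j=0$ for $j\ge3$ turns the left side of (\ref{ode}) into $(z-\kappa_1)^2-4\kappa_2$. It follows that $e_1=-2\kappa_1$ and $e_2=\kappa_1^2-4\kappa_2$, and that $e_j\in(\kappa_3,\kappa_4,\dots)$ for $j\ge3$. Write
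\[
\delta=\kappa_1,\qquad \ve=e_2,\qquad \kappa=\kappa_2=\tfrac14(\delta^2-\ve),\qquad \mathcal S=\QQ[\delta,\ve]=\QQ[\delta,\kappa].
\]
The ideals $(e_3,e_4,\dots)$ and $(\kappa_3,\kappa_4,\dots)$ are both complementary to $\mathcal S$, and one contains the other. So they are equal; call this ideal $I$. The projection $\Omega=\mathcal S\oplus I\to\mathcal S$ is the elliptic genus $\varphi$.

\begin{remark}
In (\ref{ode}), $z(v)$ has the form of the inverse Cauchy transform of a distribution with free cumulants $\kappa_j$ \cite{V}. The elliptic genus corresponds to the semicircle laws. We do not use this interpretation.
\end{remark}

\subsection{Proof of Theorem \ref{pure}}

Let $\mathbf A=\QQ[[a_1,a_2,\dots]]$, where $a_k$ has weight $k$. Let $\mathfrak F^r$ be the ideal of series whose monomials all have weight at least $r$. Pairing $T_K$ with $a_K$ identifies $R_r$ with the dual of $\mathbf A/\mathfrak F^{r+1}$.

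Let $\alpha,\lambda:\Omega\to\mathbf A$ be the genera of the series $f_A$ and $f_L$ in (\ref{fAL}). Then
\begin{equation}\label{gen}
\alpha(M)=\sum_K\hA(M,T_K)\,a_K,\qquad \lambda(M)=\sum_K\Sig(M,T_K)\,a_K.
\end{equation}
For the second equality, replace each $x_i$ by $2x_i$ in $\hL\prod_iu(y_i)$. This multiplies the component of degree $4n$ by $2^{2n}$, and produces $2^{2n}\prod_ix_i/f_L(x_i)$.

\begin{lemma}\label{weights}
One has $\alpha(e_1)=\frac14-6a_1$ and $\lambda(\kappa_1)=1+12a_1$. For $k\ge1$, both $\alpha(e_{k+1})$ and $\lambda(\kappa_{k+1})$ lie in $\mathfrak F^k$. Their components of weight $k$ are $-k\,a_k$ and $2\cdot4^ka_k$ respectively, up to polynomials in $a_1,\dots,a_{k-1}$.
\end{lemma}

\begin{proof}
Put $\sigma=2\sinh(x/2)$, $y=\sigma^2$, $X=f_A^2=y/u(y)^2$ and $G=(df_A/d\sigma)^2$. Since $(\sigma')^2=1+y/4$, we have
\[
(f_A')^2=G+\tfrac14\,yG.
\]
Give $y$ weight $-1$. Then $X$ is homogeneous of weight $-1$, and $G$ is homogeneous of weight $0$. So the coefficient of $X^{k+1}$ has weight $k+1$ in $G$ and weight $k$ in $yG$. Modulo products of the $a_k$,
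\[
G\equiv1-2\sum_k(2k+1)a_kX^k,\qquad y\equiv X+2\sum_ka_kX^{k+1}.
\]
Hence $\frac14yG\equiv\frac14X-\sum_kk\,a_kX^{k+1}$. This proves the claims about $\alpha$.

Now put $Y=4\sinh^2x$. Then $2\,dx/f_L=u(Y)\,dY/Y$, so
\[
v=\frac Y4\exp\Big(\sum_k\frac{a_k}kY^k\Big),\qquad
\frac1{f_L^2}=u(Y)^2+\frac{4u(Y)^2}{Y}.
\]
Give $Y$ weight $-1$. Then $v$ is homogeneous of weight $-1$. The coefficient of $v^k$ has weight $k$ in the first summand and weight $k+1$ in the second. For $k\ge1$ the first is $2\cdot4^ka_k$ modulo products. For $k=0$ the two coefficients are $1$ and $12a_1$.
\end{proof}

By the lemma, the elements $\alpha(e_1)^n\eta_K$ with $|K|\le r$ form a basis of $\mathbf A/\mathfrak F^{r+1}$, and those with $|K|>r$ lie in $\mathfrak F^{r+1}$. By (\ref{bK}), the $b_K$ with $|K|\le r$ are the dual basis of $R_r$.

The space $\Omega_n$ has the monomial basis
\[
e^{(K)}=e_1^{\,n-|K|-\ell(K)}\prod_ie_{k_i+1},\qquad |K|+\ell(K)\le n,
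\]
and $\alpha(e^{(K)})=\alpha(e_1)^n\eta_K$. By (\ref{gen}) and (\ref{bK}), $\hA(e^{(K)},b_{K'})$ is $1$ if $K'=K$ and $0$ for every other partition $K'$. This proves Theorem \ref{pure} for $\hA_n$. The same argument, with $\lambda$ and the monomials $\kappa^{(K)}$, proves it for $\hL_n$. \qed

\subsection{Proof of Theorems \ref{main} and \ref{sharp}}

Fix $n$, $r$ and $r'$. Define subspaces of $\Omega_n$ by
\[
\mathcal A=\mathrm{span}\{e^{(K)}:|K|>r\},\qquad
\mathcal L=\mathrm{span}\{\kappa^{(K)}:|K|>r'\}.
\]
By Section 5.1, the functionals $\hA(\cdot,V)$ with $V\in R_r$ are exactly those that vanish on $\mathcal A$. Likewise, the functionals $\Sig(\cdot,W)$ with $W\in R_{r'}$ are exactly those that vanish on $\mathcal L$.

Send a formula of type $(r,r')$ to the common value of its two sides. This maps the space of formulas onto the annihilator of $\mathcal A+\mathcal L$. Its kernel consists of the pure formulas.

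By (\ref{mod}), the $\hA(\cdot,B_j)$ with $j\le r$ span the functionals that vanish on $I_n$ and on the multiples of $\ve^{r+1}$ in $\mathcal S_n$. That is the annihilator of $I_n+\mathcal A$. In the same way, with $\kappa^{r'+1}$, the $\Sig(\cdot,A_j)$ with $j\le r'$ span the annihilator of $I_n+\mathcal L$. So the modular formulas map onto the annihilator of $I_n+\mathcal A+\mathcal L$.

Every monomial $e^{(K)}$ or $\kappa^{(K)}$ lies in $\mathcal S$ or in $I$. Therefore
\begin{equation}\label{quot}
\frac{\{\text{formulas of type }(r,r')\}}{\{\text{pure}\}+\{\text{modular}\}}\ \cong\
\Big(I_n\big/\big((\mathcal A\cap I)+(\mathcal L\cap I)\big)\Big)^*.
\end{equation}

We study the right side through the powers of $I$. The $\mathcal S$-module $N=I/I^2$ is free on $e_3,e_4,\dots$. Identify it with the polynomial module $\mathcal S[z]$ by $z^j\leftrightarrow e_{j+3}$, and put
\[
\zeta=z-\delta,\qquad D=z^2-2\delta z+\ve=\zeta^2-4\kappa.
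\]
Let $U_k(\zeta)\in\QQ[\zeta,\kappa]$ be the Chebyshev polynomial defined by
\[
U_k(v^{-1}+\kappa v)=\frac{v^{-k-1}-(\kappa v)^{k+1}}{v^{-1}-\kappa v},
\]
and put $C_j=dU_{j+1}/d\zeta$. We need three classical facts; see \cite[Chapter IV]{Sz}.

\begin{itemize}
\item $C_j$ is homogeneous of degree $j$ when $\deg\zeta=1$ and $\deg\kappa=2$, with leading term $(j+1)\zeta^j$.
\item $DU_k''+3\zeta U_k'=k(k+2)U_k$.
\item For $\kappa=1$, the $C_j$ are the Gegenbauer polynomials orthogonal on $[-2,2]$ for the measure $(4-\zeta^2)^{3/2}d\zeta$.
\end{itemize}

\begin{lemma}\label{gegen}
Under the identification $N=\mathcal S[z]$, one has
\[
C_j(\zeta)=-2(j+1)(j+3)\,\kappa_{j+3}.
\]
\end{lemma}

\begin{proof}
In the series $z(v)$ of (\ref{ode}), separate
\[
z_0=v^{-1}+\delta+\kappa v,\qquad \dot z=\sum_{j\ge3}\kappa_jv^{j-1}.
\]
Then $(\vartheta z_0)^2=D(z_0)$. Modulo $I^2$, equation (\ref{ode}) becomes
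\begin{equation}\label{lin}
\sum_{j\ge0}e_{j+3}\,z_0^{-j-1}=2\,\vartheta z_0\,\vartheta\dot z-D'(z_0)\,\dot z.
\end{equation}
Let $p\in\mathcal S[z]$. Multiply (\ref{lin}) by $-p(z_0)\,dz_0$ and take the residue at $v=0$.

The residue of $z_0^k\,dz_0$ is $-1$ for $k=-1$ and $0$ otherwise. So the left side gives the element $[p]\in N$ corresponding to $p$. On the right, $\vartheta z_0\,\vartheta\dot z\,dz_0=D(z_0)\,d\dot z$. Integration by parts gives
\[
[p]=\Res_{v=0}\ \dot z\,\big(2Dp'+3D'p\big)(z_0)\,dz_0.
\]

For $p=C_j$ the bracket equals $2(j+1)(j+3)U_{j+1}$, by the differential equation. Moreover
\[
U_{j+1}(z_0-\delta)\,dz_0=-\big(v^{-j-2}-(\kappa v)^{j+2}\big)\frac{dv}v.
\]
The coefficient of $v^{j+2}$ in $\dot z$ is $\kappa_{j+3}$, and the lemma follows.
\end{proof}

Fix $s\ge1$, and let
\[
\mathcal P=N^{\otimes_{\mathcal S}s}=\mathcal S[z_1,\dots,z_s],\qquad \deg z_i=1,\qquad \zeta_i=z_i-\delta.
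\]
Multiplication maps $\mathcal P_d$ onto $(I^s/I^{s+1})_{d+3s}$. For a multi-index $\mathbf j$, write $z^{\mathbf j}=\prod z_i^{j_i}$ and $C_{\mathbf j}=\prod C_{j_i}(\zeta_i)$. For $\rho\in\ZZ$, define subspaces of $\mathcal P$ by
\[
\mathfrak a_\rho=\mathrm{span}\{\delta^c\ve^iz^{\mathbf j}:i+|\mathbf j|\ge\rho\},\qquad
\mathfrak l_\rho=\mathrm{span}\{\delta^c\kappa^iC_{\mathbf j}:i+|\mathbf j|\ge\rho\}.
\]
Both equal $\mathcal P$ when $\rho\le0$. For $\rho>0$, $\mathfrak a_\rho$ is the $\rho$-th power of the ideal $(\ve,z_1,\dots,z_s)$.

In degree $d=n-3s$, the element $\delta^c\ve^iz^{\mathbf j}$ maps to a nonzero multiple of a monomial $e^{(K)}$ with $|K|=i+|\mathbf j|+2s$. By Lemma \ref{gegen}, $\delta^c\kappa^iC_{\mathbf j}$ maps to a nonzero multiple of a monomial $\kappa^{(K)}$ with the same value of $|K|$. Hence the images of $\mathcal A\cap I^s$ and $\mathcal L\cap I^s$ in $(I^s/I^{s+1})_n$ are the images of
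\begin{equation}\label{images}
(\mathfrak a_{r+1-2s})_{n-3s}\qquad\text{and}\qquad(\mathfrak l_{r'+1-2s})_{n-3s}.
\end{equation}

The following transversality statement is the key step.

\begin{lemma}\label{key}
If $\rho+\rho'\le d+1$, then $\mathcal P_d=(\mathfrak a_\rho)_d+(\mathfrak l_{\rho'})_d$.
\end{lemma}

\begin{proof}
Let $\mathcal H_w$ be the part of degree $w$ of $\QQ[\zeta_1,\dots,\zeta_s,\kappa]$. Then $\mathcal P_d=\bigoplus_{w=0}^d\delta^{d-w}\mathcal H_w$. By descending induction on $w$, it suffices to show that
\begin{equation}\label{step}
\delta^{d-w}\mathcal H_w\subset\mathfrak a_\rho+\mathfrak l_{\rho'}+\sum_{w<w'\le d}\delta^{d-w'}\mathcal H_{w'}.
\end{equation}

Put $k=\max(0,w-\rho'+1)$. The elements $\kappa^iC_{\mathbf j}$ with $2i+|\mathbf j|=w$ form a basis of $\mathcal H_w$. Let $\mathcal H'$ be spanned by those with $i<k$. For these, $i+|\mathbf j|=w-i\ge\rho'$. So $\delta^{d-w}\mathcal H'\subset\mathfrak l_{\rho'}$. If $w<2k$, then $\mathcal H'=\mathcal H_w$ and we are done.

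Assume $w\ge2k$, and put $D_1=\zeta_1^2-4\kappa$. We claim that
\begin{equation}\label{direct}
\mathcal H_w=\mathcal H'\oplus D_1^k\,\mathcal H_{w-2k}.
\end{equation}
The codimension of $\mathcal H'$ is $\dim\mathcal H_{w-2k}$. So it suffices to show that the intersection is zero.

Suppose $p\in\mathcal H_{w-2k}$ and $D_1^kp\in\mathcal H'$. Set $\kappa=1$, which is injective on homogeneous polynomials. Give $[-2,2]^s$ the product $\nu$ of the Gegenbauer measures. The space $\mathcal H'$ is spanned by products $C_{\mathbf j}$ with $|\mathbf j|>w-2k$. These are orthogonal to all polynomials of total degree at most $w-2k$, and in particular to $p$. Thus
\[
\int(\zeta_1^2-4)^k\,p^2\,d\nu=0.
\]
The integrand has constant sign, so $p=0$. This proves (\ref{direct}).

It remains to treat $\delta^{d-w}D_1^kp$ for $p\in\mathcal H_{w-2k}$. Since $z_1=\delta+\zeta_1$, this element differs from $z_1^{d-w}D_1^kp$ by an element of the last sum in (\ref{step}). Both $z_1$ and $D_1=z_1^2-2\delta z_1+\ve$ lie in the ideal $\mathfrak a_1$. So
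\[
z_1^{d-w}D_1^kp\in\mathfrak a_{d-w+k}.
\]
Finally $d-w+k\ge d-\rho'+1\ge\rho$. This proves (\ref{step}).
\end{proof}

\begin{proposition}\label{powers}
Let $s\ge1$. If $r+r'\le n+s-1$, or if $\min(r,r')\le1$, then
\[
(I^s)_n\subset(\mathcal A\cap I)+(\mathcal L\cap I).
\]
\end{proposition}

\begin{proof}
Take $d=n-3s$, $\rho=r+1-2s$ and $\rho'=r'+1-2s$. The first hypothesis says that $\rho+\rho'\le d+1$. The second gives $\rho\le0$ or $\rho'\le0$. In both cases the spaces (\ref{images}) span $\mathcal P_d$, by Lemma \ref{key} or trivially. Hence
\[
(I^s)_n\subset(\mathcal A\cap I)+(\mathcal L\cap I)+(I^{s+1})_n.
\]
The hypothesis persists when $s$ increases, and $(I^s)_n=0$ for $3s>n$.
\end{proof}

Theorem \ref{main} follows from (\ref{quot}) and Proposition \ref{powers} with $s=1$.

To prove Theorem \ref{sharp}, let $r+r'=n+1$ with $r,r'\ge2$. Proposition \ref{powers} applies with $s=2$. So the quotient on the right of (\ref{quot}) is
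\[
\mathcal P_d\big/(\mathfrak a_{r-1}+\mathfrak l_{r'-1})_d,\qquad s=1,\quad d=n-3.
\]

Consider the triples $(c,i,j)$ of nonnegative integers with $c+2i+j=d$. Their number is $\dim\mathcal P_d$. The dimension of $(\mathfrak a_{r-2})_d$ is the number of triples with $i+j\ge r-2$. After exchanging $c$ and $j$, the dimension of $(\mathfrak l_{r'-1})_d$ is the number of triples with $i+c\ge r'-1$.

Since $(i+j)+(i+c)=d$ and $(r-2)+(r'-1)=d+1$, every triple satisfies exactly one of these two inequalities. With Lemma \ref{key}, this gives
\[
\mathcal P_d=(\mathfrak a_{r-2})_d\oplus(\mathfrak l_{r'-1})_d.
\]
So our quotient is $(\mathfrak a_{r-2}/\mathfrak a_{r-1})_d$. Its dimension is the number of triples with $i+j=r-2$ and $i+c=r'-2$, which is $\min(r,r')-1$. \qed

\begin{remark}
For $r+r'>n+1$ and $r,r'\ge2$, we have not determined the dimension of (\ref{quot}). Proposition \ref{powers} still applies. It shows that both sides of any formula of type $(r,r')$ vanish on every product of $r+r'-n+1$ manifolds with zero elliptic genus.
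\end{remark}

\subsection{Proof of Theorem \ref{GSthm}}

Write $\log(x/F)=\sum_{j\ge1}\gamma_jx^{2j}$. Then $\Omega=\QQ[\gamma_1,\gamma_2,\dots]$, and every class $M$ satisfies
\[
M=\Big\langle\exp\Big(\sum_j\gamma_j\sum_ix_i^{2j}\Big),[M]\Big\rangle.
\]
So the multiples of $p_1=\sum x_i^2$ form the annihilator of $\Omega'=\QQ[\gamma_2,\gamma_3,\dots]$. Thus $V\in R_r$ factorizes if and only if, as a functional on $\mathbf A/\mathfrak F^{r+1}$, it vanishes on $\alpha(\Omega'_n)$.

Let $\mathrm{ev}:\mathbf A\to\QQ[[q]]$ be the substitution
\[
u(y)\longmapsto\prod_{i\ge1}\Big(1-\frac{q^iy}{(1-q^i)^2}\Big)^{-1}.
\]
Then $\mathrm{ev}(a_k)=q^k+\cdots$, and $\mathrm{ev}\circ\alpha$ is the Witten genus.

For $k\ge2$ there is a unique $\widetilde a_k\in a_k+a_1^k\QQ[[a_1]]$ with $\mathrm{ev}(\widetilde a_k)=0$. We use $a_1,\widetilde a_2,\widetilde a_3,\dots$ as coordinates. They define the same filtration $\mathfrak F^\bullet$. The ideal $\mathfrak J=\ker\mathrm{ev}$ consists of the series in which every monomial contains some $\widetilde a_k$.

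The Witten genus sends $\gamma_j$ to a nonzero multiple of $E_{2j}$ for $j\ge2$ \cite{Z}. So it maps $\QQ[\gamma_2,\gamma_3]$ isomorphically onto $\QQ[E_4,E_6]$. Let $g_2,g_3,\widetilde\Delta\in\QQ[\gamma_2,\gamma_3]$ correspond to $E_4,E_6,\Delta$. Then $\alpha(g_2)$ and $\alpha(g_3)$ have constant term 1, and $\alpha(\widetilde\Delta)\equiv a_1$ modulo $\mathfrak F^2$.

Let $J\subset\Omega'$ be the kernel of the Witten genus, so that $\alpha(J)\subset\mathfrak J$. For $j\ge4$, let $g_j$ be the unique element of $J_j$ in $\gamma_j+\QQ[\gamma_2,\gamma_3]$.

\begin{lemma}\label{indep}
For $k\ge2$, the matrix $\big(\partial\alpha(g_j)/\partial a_i\big)(0)$, with $4\le j\le k+2$ and $2\le i\le k$, is invertible.
\end{lemma}

\begin{proof}
Suppose that $\sum_{i=2}^kc_i\,\partial/\partial a_i$ annihilates all these $\alpha(g_j)$ at the origin. The corresponding variation of $\log(x/f_A)$ is $\psi=\sum c_iy^i$, where $y=4\sinh^2(x/2)$.

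Regard $g_4,\dots,g_{k+2}$ as functions of $(\gamma_2,\dots,\gamma_{k+2})$. At the point given by the $\hA$-genus, their differentials have a two-dimensional common kernel. This kernel contains the variation $y$, which is the $q$-derivative of the Witten genus. Since the $g_j$ are homogeneous and vanish at this point, it also contains the variation $1-\frac x2\coth\frac x2$ obtained by rescaling $x$. The coefficients of $x^4$ and $x^6$ show that these two variations are independent. Hence there are constants with
\[
\psi-c\,y-c'\Big(1-\frac x2\coth\frac x2\Big)-c''x^2=O(x^{2k+6}).
\]

The product of the left side with $\sinh(x/2)$ is annihilated by the operator
\[
\Big(\frac{d^2}{dx^2}-\frac14\Big)^3\ \prod_{i=1}^k\Big(\frac{d^2}{dx^2}-\Big(i+\frac12\Big)^2\Big)
\]
of order $2k+6$. So it vanishes identically. Periodicity under $x\mapsto x+2\pi\sqrt{-1}$ forces $c'=c''=0$. Then $\psi=cy$, so all $c_i$ vanish.
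\end{proof}

Say that a monomial in $\mathfrak J$ of weight $w$ is \emph{attained in degree $d$} if it is congruent modulo $\mathfrak F^{w+1}$ to an element of $\alpha(J_d)$. Multiplying by monomials in $g_2$ and $g_3$, we see that it is then attained in every degree at least $d+2$.

\begin{lemma}\label{attain}
Every monomial in $\mathfrak J$ of weight $w$ is attained in degree $6w-8$, and so in every degree at least $6w-6$.
\end{lemma}

\begin{proof}
Suppose that $\widetilde a_i$ is attained in degree $6i-8$ for all $2\le i<k$. Take a monomial of weight $w$ that is a product of a power of $a_1$ and of $l\ge1$ of these $\widetilde a_i$. Multiplying the corresponding classes with a power of $\widetilde\Delta$ attains it in degree $6w-8l$, and hence in degree $6w-8$. If the monomial has at least two factors, the image of this class under $\alpha$ has no linear terms.

It therefore suffices to attain $\widetilde a_k$ in degree $6k-8$. For $4\le j\le k+2$, the number $6k-8-j$ is either zero or at least 2. So $g_j$ can be moved into degree $6k-8$ by a monomial in $g_2$ and $g_3$. This does not change the linear terms of $\alpha(g_j)$.

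By Lemma \ref{indep}, there is then $Z\in J_{6k-8}$ such that $\widetilde a_k$ is the only linear term of $\alpha(Z)$ of weight at most $k$. The other terms of weight at most $k$ are monomials of $\mathfrak J$ with at least two factors. By the first paragraph, they are attained in degree $6k-8$ by classes that contribute no linear terms. Removing them in order of increasing weight leaves $\widetilde a_k$ modulo $\mathfrak F^{k+1}$.
\end{proof}

Since $\mu\le n/6+1$, we have $n\ge6w-6$ for all $w\le\mu$. By Lemma \ref{attain},
\[
\mathfrak J\subset\alpha(\Omega_n')+\mathfrak F^{\mu+1}.
\]
So for $r\le\mu$, a factorizing $V\in R_r$ is the same thing as a functional on
\[
\mathbf A/(\mathfrak J+\mathfrak F^{r+1})=\QQ[[q]]/(q^{r+1})
\]
that vanishes on the modular forms of weight $2n$. These forms map isomorphically onto $\QQ[[q]]/(q^\mu)$. So there is no nonzero such functional for $r=\mu-1$, and there is exactly one up to a scalar for $r=\mu$. It is $V_{GS}$. \qed

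\end{document}
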